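# The sharp Erdős inequality for weighted sums over primitive sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kucheriaviy proved that, for each $0<z<2$, the sum $\sum_{a\in A}z^{\Omega(a)}/(a(\log a)^z)$ is bounded over primitive sets $A$. He conjectured that the primes maximize it when $z\le 1$. We determine the supremum for every $0<z<2$. The primes are the unique maximizer up to a critical value $z_*\approx1.84$. Beyond $z_*$ the supremum is an explicit Euler product and is not attained.

## 1. Introduction

A set $A\subset\{2,3,\dots\}$ is *primitive* if no element divides another. Let $\Omega(n)$ count prime factors with multiplicity, let $\mathbb P_k=\{n:\Omega(n)=k\}$, and let $\mathbb P=\mathbb P_1$. Following Kucheriaviy [K], put
$$f_z(n)=\frac{z^{\Omega(n)}}{n(\log n)^z},\qquad f_z(A)=\sum_{a\in A}f_z(a),\qquad U(z)=\sup_{A\text{ primitive}}f_z(A),$$
$$\gamma_k(z)=f_z(\mathbb P_k),\qquad G(z)=\frac1{\Gamma(1+z)}\prod_p\Big(1-\frac zp\Big)^{-1}\Big(1-\frac1p\Big)^z .$$
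A prime $p$ is *$z$-strong* if $f_z(A)\le f_z(p)$ for every primitive set $A$ whose elements all have least prime factor $p$.

### Previous results

For $z=1$, Erdős [E] proved that $U(1)<\infty$. Lichtman [L] proved Erdős's conjecture $U(1)=\gamma_1(1)$. Alexeev, Barreto, Li, Lichtman, Price, Shah, Tang and Tao [ABL] gave a short proof using Markov chains and showed, among other results, that $2$ is $1$-strong.

For general $z$, the best results I know are those of [K]:

- $U(z)<\infty$ exactly when $z<2$.
- $\gamma_k(z)\to G(z)$ for $z<2$, so $U(z)\ge G(z)$.
- All odd primes are $z$-strong for $0.44\le z\le2$ (computer-assisted).
- $U(z)=\gamma_1(z)$ in an unspecified neighbourhood of $1$.

Kucheriaviy conjectured that $U(z)=\gamma_1(z)$ on $(0,1]$. He also asked for which $z$ this equality holds, and whether $U$ is continuous.

### New results

**Theorem 1.** *For every $0<z<2$,*
$$U(z)=\max\{\gamma_1(z),\,G(z)\}.$$
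*The equation $G(z)=\gamma_1(z)$ has a unique solution $z_*$ in $(7/4,2)$, and for every primitive set $A$:*

1. *If $0<z\le z_*$, then $f_z(A)\le\gamma_1(z)$, with equality only for $A=\mathbb P$.*
2. *If $z_*<z<2$, then $f_z(A)<G(z)$.*

This proves the conjecture, finds its exact range of validity, and shows that $U$ is continuous on $(0,2)$. The prime $2$ stops being strong before $z_*$.

**Theorem 2.** *For $1\le z<2$, the supremum of $f_z(A)$ over primitive sets of even integers is*
$$\tfrac z2\max\{(\log2)^{-z},\,G(z)\}.$$
*In this range $2$ is $z$-strong if and only if $z\le z_1$, where $z_1\in(7/4,z_*)$ is the unique solution of $G(z)=(\log 2)^{-z}$ in $[1,2)$.*

Numerically $z_1\approx1.751$ and $z_*\approx1.84$; these approximations are not used below.

We also settle two smaller questions left open in [K]. The first is whether all large primes are $z$-strong for all $z\in(0,2]$. The second concerns $D_2(N)$, the largest proportion of $\sum_{n\le N}2^{\Omega(n)}/n$ carried by a primitive subset of $[1,N]$. It is shown in [K] that $D_2(N)\asymp1/\log N$.

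**Theorem 3.** *(a) There are infinitely many primes $p$ such that $p$ fails to be $z$-strong for every sufficiently small $z>0$.*

*(b) $D_2(N)\sim 3\log2/\log N$.*

### Method and credit

The use of random divisibility chains comes from [ABL]. Section 4 adapts their von Mangoldt chain, and this suffices for $z\le1$. Lemma 3 is a variant of the monotone coupling of zeta distributions that underlies their invariant weight. The shift by $\log 2$ in Section 5 also appears there.

The main difficulty is that at $z_*$ the bound must be sharp both for $\mathbb P$ and for $\mathbb P_k$ with $k\to\infty$. We handle this by choosing the chain according to $A\cap\{2,3\}$. In the principal case the chain acquires one prime factor at a time, and the exponent of $2$ evolves at rate $\log3$ instead of $\log 2$.

The numerical steps are evaluations of elementary functions at stated points. We also use three standard constants:
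$$\sum_p p^{-2}=0.452247\ldots,\qquad \Gamma(11/4)=1.608359\ldots,\qquad \sum_p\frac1{p\log p}=1.6366\ldots$$
The last was computed by Cohen; see [ABL, Theorem 1.2].

## 2. Preliminaries

Throughout, $u>0$ and
$$s=1+u,\qquad \ell=\log2,\qquad L=\log 3,\qquad w(n)=z^{\Omega(n)}/n .$$
Let $\zeta_d(s)=\sum_{(n,d)=1}n^{-s}$ and $\eta(s)=(1-2^{-u})\zeta(s)$. Let $X_a$ be a random variable with density $x^{a-1}e^{-x}/\Gamma(a)$ on $(0,\infty)$. It is stochastically increasing in $a$.

**Lemma 1.** *With $\alpha=1-\ell$:*

*(a) $-u\,\zeta'(s)/\zeta(s)\le2^{-u/2}$.*

*(b) $-\log\eta(s)\ge\alpha2^{-u}+\frac12\alpha^24^{-u}$.*

*(c) $2u\zeta_2(s)\le2u+2^{-u}$ and $3u\zeta_6(s)\le3u+3^{-u}$.*

*Proof.* We use the argument of Adell and Lekuona, as presented in [ABL]. The formula $\Gamma(s)\eta(s)=\int_0^\infty x^{s-1}(e^x+1)^{-1}dx$ gives
$$\eta(s)=\mathbb E\frac1{1+e^{-X_s}},\qquad 2^s(1-\eta(s))=\mathbb E\frac1{1+e^{-X_s/2}}.$$
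Both expectations increase with $s$. The first gives $-u\zeta'/\zeta\le u\ell/(2^u-1)\le2^{-u/2}$. The second, with $\eta(1)=\ell$, gives $1-\eta(s)\ge\alpha2^{-u}$, and (b) follows.

For (c), let $g(x)=x^{-s}$. By convexity, $2g(2k+1)\le\int_{2k}^{2k+2}g$ and
$$3g(6k-1)+3g(6k+1)\le3g(6k-\tfrac32)+3g(6k+\tfrac32)\le\int_{6k-3}^{6k+3}g .$$
Sum over $k\ge1$. ∎

Let $\Phi_z(u)=\prod_p(1-zp^{-s})$, and let $\Phi_z^{(r)}$ be the same product with the prime $r$ omitted. Put
$$e_z(x)=\log(1-x)-\frac1z\log(1-zx)=\sum_{k\ge2}\frac{z^{k-1}-1}{k}x^k,\qquad Q_z(u)=\sum_pe_z(p^{-s}).$$
Then
$$\Phi_z(u)=e^{-zQ_z(u)}\zeta(s)^{-z},\qquad C_z:=\Gamma(1+z)G(z)=e^{zQ_z(0)}.\tag{1}$$
For $z\ge1$ the coefficients of $e_z$ are nonnegative and increase with $z$. In particular $e_z(x)/x^2$ is nondecreasing in $x$.

**Lemma 2.** *Let $1\le b\le z<2$ and $K_b(u)=\big(\frac{2-b2^{-u}}{2-b}\big)^{1/b}$. Then*
$$C_z\Phi_z(u)\ge\Big(\frac{uK_b(u)}{2u+2^{-u}}\Big)^z,\tag{2}$$
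$$\Big(1-\frac z3\Big)C_z\Phi^{(3)}_z(u)\ge\Big(\frac{uK_b(u)}{3u+3^{-u}}\Big)^z,\tag{3}$$
$$\Big(1-\frac z2\Big)C_z\Phi^{(2)}_z(u)\ge\Big(\frac{u}{2u+2^{-u}}\Big)^z.\tag{4}$$

*Proof.* Put $\delta_p=e_z(1/p)-e_z(p^{-s})\ge0$. The $z$-th roots of the three left sides are
$$\frac{\exp\sum_p\delta_p}{\zeta(s)},\qquad \frac{2\exp\sum_{p\ne3}\delta_p}{3(1-3^{-s})\zeta(s)},\qquad \frac{\exp\sum_{p\ne2}\delta_p}{2\zeta_2(s)}.$$
Since $\delta_2$ increases with $z$, we have $e^{\delta_2}\ge K_b(u)/(2(1-2^{-s}))$. Discard the other $\delta_p$ and apply Lemma 1(c). ∎

For the lower bounds we need only
$$\limsup_{k\to\infty}\gamma_k(z)\ge G(z)\qquad(0<z<2).\tag{5}$$
This is contained in [K, Theorem 2], and it also has a short direct proof. By (1), $u^{rz}/\Phi_{rz}(u)\to C_z$ as $(r,u)\to(1,0)$. Hence, as $r\uparrow1$,
$$\sum_{k\ge1}\gamma_k(z)r^k=\frac1{\Gamma(z)}\int_0^\infty u^{z-1}\Big(\frac1{\Phi_{rz}(u)}-1\Big)du\sim\frac{G(z)}{1-r},$$
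because the integral over $u\ge\varepsilon$ stays bounded for each $\varepsilon>0$. This implies (5).

## 3. A chain inequality

Write $v_p(n)$ for the exponent of $p$ in $n$, and let $0^0=1$.

**Lemma 3.** *For each prime $p$ let $x_p:(0,\infty)\to[0,1)$ be continuous, piecewise $C^1$ and nonincreasing, with limit $0$ at infinity. Suppose $\sum_px_p(u)<\infty$ for all $u>0$. Put*
$$h(n)=\sum_{p\mid n}\int_0^\infty-\big(x_p^{v_p(n)}\big)'\prod_{q\ne p}x_q^{v_q(n)}(1-x_q)\,du,$$
*where $q$ runs over primes. Then $\sum_{a\in A}h(a)\le1$ for every primitive set $A$.*

*Proof.* Let $\xi_p$ be independent and uniform on $(0,1)$. For $k\ge1$ put
$$\tau_{p,k}=\sup\{u>0:x_p(u)^k>\xi_p\},\qquad \sup\emptyset=0 .$$
Then $\Pr(\tau_{p,k}>u)=x_p(u)^k$. So $V_p(u)=\#\{k:\tau_{p,k}>u\}$ equals $j$ with probability $x_p(u)^j(1-x_p(u))$.

A positive $\tau_{p,k}$ satisfies $x_p(\tau_{p,k})^k=\xi_p$, and the law of $\tau_{p,k}$ has no atom in $(0,\infty)$. Hence the positive $\tau_{p,k}$ are almost surely distinct. By the Borel–Cantelli lemma, almost surely only finitely many exceed any given $u>0$.

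List the positive $\tau_{p,k}$ in decreasing order. Starting from $1$, multiply successively by the corresponding primes $p$. This gives a random divisibility chain. It reaches $n$ with last factor $p$ exactly when $u=\tau_{p,v_p(n)}$ is positive and $V_q(u)=v_q(n)$ for all $q\ne p$. By independence, the chain contains $n$ with probability $h(n)$. It meets $A$ at most once. ∎

Letting the $x_p$ vary on disjoint intervals recovers, for primitive sets, the generalized Erdős inequality [K, Theorem 1]. We let them vary simultaneously.

## 4. Odd integers, and the range $z\le1$

**Proposition 4.** *Let $\mathcal P$ be a set of primes. Assume either (a) $0<z\le1$, or (b) $1\le z\le2$ and $2\notin\mathcal P$. If $A$ is primitive and its elements have all their prime factors in $\mathcal P$, then $f_z(A)\le f_z(\mathcal P)$, with equality only for $A=\mathcal P$.*

The inequality in case (b) also follows from the computer-assisted result of [K]. The proof below does not use that result.

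*Proof.* We work with integers $m>1$ composed of primes in $\mathcal P$. For each power $q>1$ of a prime in $\mathcal P$, put
$$c(m,mq)=f_z(mq)\frac{\Lambda(q)}{\log(mq)},$$
where $\Lambda$ is the von Mangoldt function. We double this value when $m$ is prime and $q$ is a power of $m$. Since $\sum_{q\mid n}\Lambda(q)=\log n$, we have $\sum_mc(m,n)=f_z(n)$ for every composite $n$. When $n$ is a prime power, the doubling makes up for the missing term $m=1$.

We shall show that
$$\sum_nc(m,n)<f_z(m)\quad\text{for all }m.\tag{6}$$
Granting this, place mass $f_z(p)$ at each $p\in\mathcal P$. Move mass from $m$ to $n$ with probability $c(m,n)/f_z(m)$, and stop with the remaining probability. By induction, the total mass passing through $n$ is $f_z(n)$. Each trajectory meets $A$ at most once, so $f_z(A)\le f_z(\mathcal P)$. If some $p\in\mathcal P$ is not in $A$, then positive mass stops at $p$ without meeting $A$, and the inequality is strict. Otherwise primitivity forces $A=\mathcal P$.

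To prove (6), put
$$\Sigma(u)=\sum_{p\in\mathcal P}\frac{\log p}{p^s-z},\qquad Y=\frac{X_z}{\log m},\qquad x=\frac{\log m}{\ell}.$$
The identity $(\log n)^{-1-z}=\Gamma(1+z)^{-1}\int_0^\infty u^zn^{-u}du$ gives
$$\frac1{f_z(m)}\sum_nc(m,n)=\mathbb E[Y\Sigma(Y)]+\epsilon_m,$$
where $\epsilon_m=0$ for composite $m$, and $\epsilon_p=\sum_{k\ge2}(z/p)^{k-1}k^{-1-z}$.

*Case (a).* Lemma 1(a) gives $u\Sigma(u)\le2^{-u/2}$. Hence
$$\mathbb E[Y\Sigma(Y)]\le\Big(1-\frac1{2x+1}\Big)^z\le1-\frac z{2x+1}.$$
If $m=p$ is prime, then $x\le p-1$. Since $2^z\ge1+2z/3$,
$$\epsilon_p\le\frac z{2p}\,2^{-z}\Big(1+\frac23\cdot\frac z{p-z}\Big)\le\frac z{2p}<\frac z{2x+1}.$$
This proves (6).

*Case (b).* Separating $p=3,5,7$ and comparing the rest with a sum over odd integers, we get
$$\sum_{p>2}\frac{\log p}{(p-1)(p-2)}<0.749+\frac{121}{90}\cdot\frac12\int_9^\infty\frac{\log t}{t^2}dt<1 .$$
Also $(p^s-1)(p^s-2)\ge4^u(p-1)(p-2)$ and $2^s-1\le4^u$. Therefore
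$$\Sigma(u)\le-\frac{\zeta'}{\zeta}(s)-\frac{\ell}{2^s-1}+\sum_{p>2}\frac{\log p}{(p^s-1)(p^s-2)}\le-\frac{\zeta'}{\zeta}(s)+(1-\ell)4^{-u}.$$
As $1-\ell<\ell/2$, Lemma 1(a) yields
$$u\Sigma(u)\le\beta(u):=2^{-u/2}+\tfrac\ell2u4^{-u}.\tag{7}$$
Here $\beta(0)=1$ and $\beta'(u)\le\frac\ell2(4^{-u}-2^{-u/2})<0$. Since $z\ge1$,
$$\mathbb E[Y\Sigma(Y)]\le\mathbb E\,\beta\Big(\frac{X_1}{\log m}\Big)=\frac{2x}{2x+1}+\frac{x}{2(x+2)^2}\le1-\frac7{(2x+1)(2x+8)}.$$

Now let $m=p\ge3$ be prime. We have $z2^{-z}\le1/(e\ell)$, and $zk^{-z}\le1/k$ for $k\ge3$. Thus
$$p\,\epsilon_p\le\frac1{2e\ell}+\sum_{k\ge3}\frac{(2/3)^{k-2}}{k^2}\le\frac1{2e\ell}+\frac2{27}+\frac1{12}<0.43 .$$
The function $7\cdot2^x/((2x+1)(2x+8))$ exceeds $0.45$ at $x=L/\ell$. Its logarithmic derivative is positive for $x\ge1.58$. Since $p=2^x$, this proves (6). ∎

## 5. Even integers

For $1\le z<2$ put
$$\Psi(u)=\frac1{\Gamma(z)}\int_0^uv^{z-1}2^{-v}dv .$$
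Integration by parts gives
$$\int_0^\infty te^{-tu}\Psi(u)\,du=(t+\ell)^{-z}\qquad(t>0).\tag{8}$$

**Lemma 5.** *For $1\le z<2$ we have $\Psi\le\max\{\ell^{-z},G(z)\}\,\Phi_z$ on $(0,\infty)$. For $7/4\le z<2$ we also have $\Psi\le\max\{\ell^{-z},G(z)/2\}\,\Phi_z^{(3)}$.*

*Proof.* We first show that
$$\Psi(u)\le\ell^{-z}(1-2^{-u})^z,\qquad \Gamma(1+z)\Psi(u)\le u^z(1+\ell u)^{-z/3}.\tag{9}$$
Both $\ell^z\Psi(u)$ and $(1-2^{-u})^z$ increase from $0$ to $1$. The ratio of their derivatives is a constant times $(u/(1-2^{-u}))^{z-1}$, which is nondecreasing. So their difference is first nonincreasing and then nondecreasing. It vanishes at $0$ and $\infty$, which proves the first bound.

In the second bound both sides vanish at $0$. With $x=\ell u$, the derivative of the right side is
$$zu^{z-1}(1+x)^{-z/3-1}(1+\tfrac23x)\ge zu^{z-1}(1+x)^{-(z+1)/3}\ge zu^{z-1}e^{-x}.$$
The last expression is the derivative of the left side, so (9) holds.

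*Large $u$.* For each pair $(c,u_0)$ in the table below, we claim that
$$\Psi(u)\le\ell^{-z}\Phi_z(u)\qquad(1\le z\le c,\ u\ge u_0).\tag{10}$$
By (1) and (9), it suffices to show $Q_z(u)\le-\log\eta(s)$. We have $Q_z(u)\le4^{u_0-u}Q_c(u_0)$. So by Lemma 1(b) it suffices that
$$Q_c(u_0)\le\alpha2^{-u_0}+\tfrac12\alpha^24^{-u_0}.$$
Since $e_c(x)/x^2$ is nondecreasing and $9\sum_{p>2}p^{-2}<1.83$, we have
$$Q_c(u_0)\le e_c(2^{-1-u_0})+1.83\,e_c(3^{-1-u_0}).$$
The claim now follows from these values:

| $c$ | $u_0$ | $e_c(2^{-1-u_0})$ | $e_c(3^{-1-u_0})$ | $Q_c(u_0)$ | $\alpha2^{-u_0}+\frac12\alpha^24^{-u_0}$ |
|---|---|---|---|---|---|
| $3/2$ | $0$ | $<0.2311$ | $<0.0567$ | $<0.335$ | $>0.353$ |
| $7/4$ | $1/3$ | $<0.1721$ | $<0.0334$ | $<0.234$ | $>0.273$ |
| $2$ | $2/3$ | $<0.1188$ | $<0.0186$ | $<0.153$ | $>0.211$ |

*Small $u$.* We claim that
$$\begin{aligned}
(4-3\cdot2^{-u})^{2/3}(1+\ell u)^{1/3}&\ge2u+2^{-u}&&(0\le u\le\tfrac13),\\
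(8-7\cdot2^{-u})^{4/7}(1+\ell u)^{1/3}&\ge2u+2^{-u}&&(0\le u\le\tfrac23),\\
\sqrt{6/5}\,(8-7\cdot2^{-u})^{4/7}(1+\ell u)^{1/3}&\ge3u+3^{-u}&&(0\le u\le\tfrac23).
\end{aligned}$$
Each left side is concave, since it is a product of powers of positive concave functions with exponents summing to at most $1$. Each right side is convex. So it suffices to check the endpoints. The case $u=0$ is clear. At the right endpoints the inequalities read
$$1.477\ldots>1.460\ldots,\qquad 2.356\ldots>1.963\ldots,\qquad 2.58\ldots>2.48\ldots$$

Combine the first two inequalities with (9) and (2), taking $b=3/2$ and $b=7/4$ respectively. This gives $\Psi\le G(z)\Phi_z$ when $z\ge3/2$ and $u\le1/3$, and also when $z\ge7/4$ and $u\le2/3$.

For $z\ge7/4$ we have $\frac12\ge(6/5)^{z/2}(1-z/3)$. So the third inequality, (9) and (3) give $\Psi\le\frac12G(z)\Phi_z^{(3)}$ for $u\le2/3$.

Together with (10) and $\Phi_z\le\Phi_z^{(3)}$, these bounds cover all cases. ∎

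**Proposition 6.** *Let $1\le z<2$, and let $A$ be a primitive set of even integers with $2\notin A$. Then*
$$f_z(A)<\tfrac z2\max\{\ell^{-z},G(z)\}.$$
*If $z\ge7/4$ and no element of $A$ is divisible by $3$, then $G(z)$ may be replaced by $G(z)/2$.*

*Proof.* Write $A=\{2n:n\in B\}$, where $B$ is primitive. Apply Lemma 3 with $x_p=zp^{-s}$. For $n\in B$ and $t=\log n$,
$$h(n)=w(n)\int_0^\infty e^{-tu}\Phi_z(u)\sum_{p\mid n}\frac{v_p(n)\log p}{1-zp^{-s}}\,du>w(n)\int_0^\infty te^{-tu}\Phi_z(u)\,du .$$
By (8) and Lemma 5,
$$f_z(2n)=\tfrac z2w(n)(t+\ell)^{-z}<\tfrac z2\max\{\ell^{-z},G(z)\}\,h(n).$$
Sum over $n\in B$. For the second assertion take $x_3=0$, which replaces $\Phi_z$ by $\Phi_z^{(3)}$. ∎

## 6. Sets containing neither 2 nor 3

In this section $7/4\le z<2$, $y=3^{-u}$ and $M=\max\{\gamma_1(z),G(z)\}$.

**Lemma 7.** $\gamma_1(z)>2.45$.

*Proof.* Let $\sigma(z)=\sum_{p\le17}p^{-1}(\log p)^{-z}$. At $z=7/4$ its terms are
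$$0.9495\ldots,\ \ 0.2827\ldots,\ \ 0.0869\ldots,\ \ 0.0445\ldots,\ \ 0.0196\ldots,\ \ 0.0147\ldots,\ \ 0.0095\ldots,$$
so $\sigma(7/4)>1.4$. The function $\sigma$ is convex, and
$$\sigma'(7/4)>0.949\cdot0.366-0.283\cdot0.095-0.176\cdot1.05>0 .$$
Hence $\gamma_1(z)\ge z\sigma(z)>\frac74\cdot1.4$. ∎

**Lemma 8.** $\Phi_z^{(2)}(u)\ge(1-y)^2(1+y)$.

*Proof.* We have $\sum_{p\ge5}(p-1)^{-2}\le\frac14(\frac{\pi^2}6-1)-\frac1{64}-\frac1{196}<\frac17$. Hence
$$\Phi_z^{(2)}(u)\ge\Phi_2^{(2)}(u)=\frac{1-2y/3}{\zeta_6(s)^2}\prod_{p\ge5}\Big(1-\frac1{(p^s-1)^2}\Big)\ge\frac{(1-2y/3)(1-y^2/7)}{\zeta_6(s)^2}.$$
Apply $(1-t)/\log(1/t)\le(1+t)/2$ with $t=\sqrt y$, and then the Cauchy–Schwarz inequality:
$$\frac{1-y}{3u}\le\frac L{12}(1+\sqrt y)^2\le\frac L{12}\cdot\frac95\Big(1+\frac54y\Big)\le\frac16+\frac5{24}y .$$
By Lemma 1(c), it follows that $(1-y)\zeta_6(s)\le D:=1-\frac56y+\frac5{24}y^2$. Finally,
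$$\Big(1-\frac{2y}3\Big)\Big(1-\frac{y^2}7\Big)-(1+y)D^2=y^2\Big(\frac{26}{63}-\frac{337}{504}y+\frac{175}{576}y^2-\frac{25}{576}y^3\Big).$$
The cubic decreases on $[0,1]$ and equals $1/224$ at $y=1$, so it is positive. ∎

For $T>0$ define
$$H_1(T)=\int_0^\infty Te^{-Tu}\Phi_z^{(2)}(u)\,du,\qquad H_0(T)=\int_0^\infty Te^{-Tu}\Phi_z^{(2)}(u)\Big(1-\frac z2y\Big)du .$$

**Lemma 9.** *(a) $MH_1(T)>(T\ell/L)^{-z}$ for $T\ge2L$.*

*(b) $MH_0(T)>T^{-z}$ for $T\ge\log5$.*

*Proof.* (a) By (7), applied to the set of all odd primes, $u^{-z}\Phi_z^{(2)}(u)$ is decreasing. Substituting $v=Tu$ shows that $T^zH_1(T)$ is increasing. So it suffices to take $T=2L$. Lemma 8 gives
$$H_1(2L)\ge\int_0^12y(1-y)^2(1+y)\,dy=\frac7{30}.$$
By Lemma 7, $M(2\ell)^zH_1(2L)>2.45\cdot1.771\cdot\frac7{30}>1$.

(b) Put $x=T/L$. Lemma 8 gives
$$H_0(T)\ge\int_0^1xy^{x-1}(1-y)^3(1+y)\,dy=\frac{12}{(x+1)(x+3)(x+4)}.$$
Since $T>1$, Lemma 7 then gives
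$$MT^zH_0(T)\ge\frac{2.45\cdot12\,T^{7/4}}{(x+1)(x+3)(x+4)}.$$
The logarithm of the right side is concave in $\log T$. The right side equals $1.12\ldots$ at $T=\log5$ and $1.11\ldots$ at $T=8L$. This proves (b) for $T\le8L$.

Now let $T\ge8L$. We have
$$2u+2^{-u}\le1+(2-\ell)u+\tfrac12\ell^2u^2\le e^{(2-\ell)u}\le y^{-5/4},$$
and $(2-zy)/(2-z)\ge8-7y$. So (4) gives
$$C_z\Phi_z^{(2)}(u)\Big(1-\frac z2y\Big)\ge u^zy^{5/2}(8-7y).$$
With $g(u)=y^{5/2}(8-7y)-1$, it follows that
$$G(z)T^zH_0(T)\ge1+\frac{T^{z+1}}{\Gamma(1+z)}\int_0^\infty u^ze^{-Tu}g(u)\,du .$$

As a function of $y$, the expression $y^{5/2}(8-7y)$ increases from $0$ on $[0,40/49]$ and then decreases to $1$. So there is $u_1>0$ such that $g>0$ on $(0,u_1)$ and $g<0$ on $(u_1,\infty)$. The function $\rho(u)=u^{z-2}e^{-(T-8L)u}$ is positive and decreasing, so $\rho(u)g(u)\ge\rho(u_1)g(u)$ for all $u$. Therefore
$$\int_0^\infty u^ze^{-Tu}g\,du\ge\rho(u_1)\int_0^\infty u^2e^{-8Lu}g\,du=\frac{2\rho(u_1)}{(8L)^3}\Big[8\Big(\frac{16}{21}\Big)^3-7\Big(\frac{16}{23}\Big)^3-1\Big].$$
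The bracket equals $0.18\ldots>0$. Hence $MT^zH_0(T)\ge G(z)T^zH_0(T)>1$. ∎

**Proposition 10.** *If $7/4\le z<2$ and $A$ is primitive with $2,3\notin A$, then $f_z(A)<M$.*

*Proof.* Apply Lemma 3 with $x_2=\frac z2\,3^{-u}$, and with $x_p=zp^{-s}$ for odd $p$. Write $n\ge4$ as $2^jm$ with $m$ odd, and put
$$T=jL+\log m,\qquad \theta=jL/T\in[0,1].$$
The term $p=2$ contributes $w(n)\theta H_1(T)$ to $h(n)$. The odd primes contribute at least $w(n)(1-\theta)H_0(T)$.

We always have $T\ge\log5$, and $T\ge2L$ when $\theta>0$. By Lemma 9 and the convexity of $t^{-z}$,
$$\frac{Mh(n)}{w(n)}>\theta\Big(\frac{T\ell}L\Big)^{-z}+(1-\theta)T^{-z}\ge\Big(\theta\frac{T\ell}L+(1-\theta)T\Big)^{-z}=(\log n)^{-z}.$$
Thus $f_z(n)<Mh(n)$ for all $n\ge4$. Sum over $A$. ∎

## 7. Proofs of Theorems 1 and 2

**Lemma 11.** *There are $7/4<z_1<z_*<2$ with the following properties. On $[1,2)$, the difference $G(z)-\ell^{-z}$ has the sign of $z-z_1$. On $[7/4,2)$, the difference $G(z)-\gamma_1(z)$ has the sign of $z-z_*$.*

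*Proof.* On $[1,2)$,
$$(\log G)''(z)=\sum_p\frac1{(p-z)^2}-\sum_{k\ge1}\frac1{(k+z)^2}\ge1-\Big(\frac{\pi^2}6-1\Big)>0 .$$
So $\ell^zG(z)$ is log-convex. It equals $\ell<1$ at $z=1$ and tends to infinity as $z\to2$.

For $p=2,3,5,7,11$, the numbers $\frac74e_{7/4}(1/p)$ are respectively less than
$$0.86644,\quad0.16591,\quad0.04029,\quad0.01792,\quad0.00649 .$$
Since $121\sum_{p\ge11}p^{-2}<3.72$, the primes $p\ge11$ together contribute less than $3.72\cdot0.00649$. Also $\log\Gamma(11/4)>0.4752$. By (1),
$$\log G(7/4)<1.1148-0.4752<0.641<-\tfrac74\log\ell .$$
This gives $z_1$, and it shows that $G(7/4)<1.9<\gamma_1(7/4)$.

On $[7/4,2)$,
$$(\log G)'(z)=\sum_p\Big(\frac1{p-z}+\log\Big(1-\frac1p\Big)\Big)-\frac{\Gamma'}{\Gamma}(1+z)>4-\ell-1>2,$$
because every term of the sum is positive. On the other hand $(\log\gamma_1)'(z)\le1/z-\log\ell<1$. So $G/\gamma_1$ increases strictly to infinity, which gives $z_*$. Finally, $G(z_1)\le\ell^{-2}<2.45<\gamma_1(z_1)$, so $z_1<z_*$. ∎

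**Proof of Theorem 1.** Put $M=\max\{\gamma_1(z),G(z)\}$. By (5), $U(z)\ge M$. For $z\le1$ the theorem follows from Proposition 4(a).

Let $1\le z<2$. Split a primitive set $A$ into its odd part $A_o$ and its even part $A_e$. By Proposition 4(b),
$$f_z(A_o)\le S:=\gamma_1(z)-f_z(2),$$
with equality only if $A_o$ is the set of odd primes. Note that $f_z(2)=\frac z2\ell^{-z}$. There are four cases.

*Case 1: $2\in A$.* Then $A_e=\{2\}$. So $f_z(A)\le\gamma_1(z)$, with equality only for $A=\mathbb P$.

*Case 2: $2\notin A$ and $z\le7/4$.* Proposition 6 and Lemma 11 give $f_z(A_e)<f_z(2)$. So $f_z(A)<\gamma_1(z)$.

*Case 3: $2\notin A$, $3\in A$ and $z>7/4$.* No element of $A_e$ is divisible by $3$. By Proposition 6,
$$f_z(A)<\max\{\gamma_1(z),\ S+G(z)/2\}.$$
Moreover
$$S\le z\sum_{p>2}\frac1{p\log p}<0.916z<0.949z<f_z(2),$$
so $S<\gamma_1(z)/2$. Hence $f_z(A)<M$.

*Case 4: $2,3\notin A$ and $z>7/4$.* Proposition 10 gives $f_z(A)<M$.

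Thus $U(z)=M$, and only $\mathbb P$ can attain this value. Cases 1 and 2 show that $M=\gamma_1(z)$ for $1\le z\le7/4$. Lemma 11 identifies $M$ for $z>7/4$. ∎

**Proof of Theorem 2.** The upper bound follows from Proposition 6, since the only primitive set of even integers containing $2$ is $\{2\}$. For the lower bound use $\{2\}$ and the sets $\{2n:n\in\mathbb P_k\}$. The latter have weight at least $\frac z2(1+1/k)^{-z}\gamma_k(z)$, so (5) applies. Lemma 11 gives the threshold. ∎

## 8. Proof of Theorem 3

**(a)** The link between strong primes and Mertens-type error terms goes back to Lichtman and Pomerance [LP]. Let $B_0$ be Mertens' constant and
$$R(x)=\sum_{q<x}\frac1q-\log\log x-B_0=O(1/\log x),$$
where $q$ runs over primes. Robin [R] proved that $R$ changes sign infinitely often as $x\to\infty$; see also [B]. If $R(x)<0$, then $R(p)<0$ for the least prime $p\ge x$. So $R(p)<0$ for infinitely many primes $p$.

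Fix such a prime. Let $A=\{pq:q\ge p\text{ prime}\}$ and $g(x)=(1+\log x/\log p)^{-z}$. Partial summation gives
$$\frac{f_z(A)}{f_z(p)}=z\sum_{q\ge p}\frac{g(q)}q=z\int_1^\infty\frac{dv}{v(1+v)^z}-z2^{-z}R(p)-z\int_p^\infty R(x)g'(x)\,dx .$$
The first term is $1+O(z^2)$, since $(1+v)^{-z}=v^{-z}(1+O(z/v))$. The last term is $O(z^2)$, since $|g'(x)|\le z/(x\log x)$. So the ratio is $1-zR(p)+O(z^2)$, which exceeds $1$ for all small $z>0$.

**(b)** Put $W(x)=\sum_{m\le x,\ m\text{ odd}}2^{\Omega(m)}/m$. The associated Dirichlet series is $1/\Phi_2^{(2)}(u)$, which is asymptotic to a positive multiple of $u^{-2}$ as $u\to0$. Karamata's Tauberian theorem gives $W(x)\sim c(\log x)^2$ for some $c>0$.

The weight $2^{\Omega(n)}/n$ depends only on the odd part of $n$. Hence
$$\sum_{n\le N}\frac{2^{\Omega(n)}}n=\sum_{j\ge0}W(N/2^j)\sim\frac{c(\log N)^3}{3\log2}.$$
Elements of a primitive set have distinct odd parts, so a primitive subset of $[1,N]$ has weight at most $W(N)$.

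Conversely, let $k=\lfloor\sqrt{\log N}\rfloor$. The set $\mathbb P_k\cap[1,N]$ contains $2^{k-\Omega(m)}m$ for every odd $m\le N/2^k$ with $\Omega(m)\le k$. The odd $m\le N$ with $\Omega(m)>k$ have total weight at most
$$(4/5)^k\prod_{2<p\le N}\Big(1-\frac5{2p}\Big)^{-1}=o(1).$$
So $\mathbb P_k\cap[1,N]$ has weight at least $W(N/2^k)-o(1)\sim c(\log N)^2$. Dividing by the total weight gives (b). ∎

## References

[ABL] B. Alexeev, K. Barreto, Y. Li, J. D. Lichtman, L. Price, J. I. Shah, Q. Tang and T. Tao, *Primitive sets and von Mangoldt chains: Erdős Problem #1196 and beyond*, arXiv:2605.00301.

[B] J. Büthe, *On the first sign change in Mertens' theorem*, Acta Arith. 171 (2015), 183–195.

[E] P. Erdős, *Note on sequences of integers no one of which is divisible by any other*, J. London Math. Soc. 10 (1935), 126–128.

[K] P. Kucheriaviy, *Erdős inequality for primitive sets*, arXiv:2406.05896.

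[L] J. D. Lichtman, *A proof of the Erdős primitive set conjecture*, Forum Math. Pi 11 (2023), e18.

[LP] J. D. Lichtman and C. Pomerance, *The Erdős conjecture for primitive sets*, Proc. Amer. Math. Soc. Ser. B 6 (2019), 1–14.

[R] G. Robin, *Sur l'ordre maximum de la fonction somme des diviseurs*, Séminaire de Théorie des Nombres, Paris 1981–82, Progr. Math. 38, Birkhäuser, 1983, 233–244.
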